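\documentclass[a4paper]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\gldim}{gl.dim}
\def\ZZ{\mathbb{Z}}
\def\k{\mathbf{k}}
\def\K{\mathcal{K}}
\def\Kf{\K^f}
\def\ZK{\mathcal{Z}_\K}
\def\djk{DJ_\K}
\def\ux{(\underline{X},\underline{\ast})}
\def\uxa{(\underline{X},\underline{A})}
\def\H{\widetilde{H}}
\def\g{\mathfrak{g}}
\def\G{\mathfrak{G}}
\def\h{\mathfrak{h}}
\def\A{\mathcal{A}}
\def\T{\mathcal{T}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\oL{\overline{\Lambda}}
\def\oA{\overline{\A}}
\def\CE{\mathrm{CE}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
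\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title{Generators and relations for the loop homology of polyhedral products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55P35, 57S12; Secondary 16E30, 13F55, 17B70.}
\keywords{polyhedral product, loop homology, presentation, minimal resolution, Yoneda algebra}

\begin{document}

\begin{abstract}
We give generators and relations for the Hopf algebra $H_*(\Omega\ux^\K)$, for an arbitrary simplicial complex $\K$ and arbitrary simply connected spaces $X_j$. The complex enters only through a Lie algebra of finite rank equipped with doubling maps. Over a field we make the presentation minimal, and we prove a Hochster-type formula for all terms of the minimal resolution over the loop homology of a general polyhedral product $\uxa^\K$. Applications include a criterion for finite presentability, a formula for the global dimension, and a proof of Vylegzhanin's conjecture on primitive generation of the loop homology of Davis--Januszkiewicz spaces.
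\end{abstract}
\maketitle

\section{Introduction}

Polyhedral products translate the combinatorics of a simplicial complex into topology. Their loop spaces are a meeting point of toric topology, commutative algebra and the theory of graph products. The basic algebraic invariant of such a loop space is its Pontryagin algebra, and the purpose of this paper is to describe it with no restriction on the simplicial complex.

We begin with the definition. Let $\K$ be a simplicial complex on $[m]=\{1,\dots,m\}$ in which every singleton is a face, and let $(X_j,A_j)$ be pointed $CW$-pairs. The \emph{polyhedral product} is
\[\uxa^\K=\Big\{x\in\prod_{j=1}^mX_j\ :\ \{j:x_j\notin A_j\}\in\K\Big\}.\]
The main examples are the \emph{Davis--Januszkiewicz space} $\djk=(\mathbb CP^\infty,\ast)^\K$, whose loop homology is the Yoneda algebra of the Stanley--Reisner ring $\k[\K]$, and the \emph{moment-angle complex} $\ZK=(D^2,S^1)^\K$; see \cite[\S8.4]{BP}. Throughout, the $X_j$ are simply connected and $\Lambda_j:=H_*(\Omega X_j;\k)$.

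The flag case is well understood. Over a field, $H_*(\Omega\ux^\K)$ is then the graph product of the $\Lambda_j$ \cite{Dob,Cai}, and minimal presentations of $H_*(\Omega\ZK)$ were found in \cite{GPTW,Vy22,Vy25}. A missing face with three or more vertices gives rise to a higher Whitehead product, and the graph product description breaks down. Skeleta of a simplex were treated in \cite{Lem,Dob}. Recently Stanton and Vylegzhanin \cite{SV26} wrote $H_*(\Omega\ux^\K)$ as a colimit over the $1$-neighbourly full subcomplexes of $\K$. They presented $H_*(\Omega\djk)$ when the homology of these subcomplexes is presented by missing faces, and left the general $1$-neighbourly case open.

Three kinds of earlier results apply to every $\K$. The Poincar\'e series are known \cite{Be06,SV25}. Dobrinskaya \cite{Dob} expressed $H_*(\Omega\ux^\K)$ through the homology of an infinite family of diagonal arrangement complements, together with doubling operations on it; she computed these data for flag complexes and skeleta of a simplex. Finally, over a field, Backelin and Roos \cite{BR} proved finiteness theorems for $\Ext_{\k[\K]}(\k,\k)$, and Berglund \cite{Be05} recovered the homotopy Lie algebra of $\k[\K]$ in degrees $\geq2$ from a finite dimensional Lie algebra. In topological terms, Berglund's theorem describes $H_*(\Omega\ZK)$.

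We combine Berglund's Lie algebra with a Lie form of Dobrinskaya's operations. Section \ref{sec:lie} attaches to $\K$ a graded module $\g=\bigoplus_{\varnothing\neq J\subseteq[m]}\g_J$, the homology of an explicit complex of finite rank. It has a bracket $\g_I\otimes\g_J\to\g_{I\sqcup J}$ for disjoint $I,J$. When it is projective, it also has \emph{doubling maps}
\[\delta_i:\g_J\longrightarrow\bigoplus_{J'\cup J''=J,\ J'\cap J''=\{i\}}\g_{J'}\otimes\g_{J''},\qquad i\in J.\]
Write $\oL^J=\bigotimes_{j\in J}\H_*(\Omega X_j;\k)$. Each $g\in\g_J$ defines a higher commutator $\oL^J\to H_*(\Omega\ux^\K;\k)$, $a\mapsto g(a)$.

\begin{thm}[Theorems \ref{thm:presentation} and \ref{thm:coproduct} in the text]\label{thm:A}
Let $\K$ be any simplicial complex and $\k$ a commutative ring. Suppose that $\g$ and all $\Lambda_j$ are projective $\k$-modules, which is automatic over a field. Then $H_*(\Omega\ux^\K;\k)$ is the algebra generated by elements $g(a)$ of degree $|g|+|a|$, bilinear in $g\in\g_J$ and $a\in\oL^J$, subject only to the relations
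\begin{align}
[g(a),h(b)]&=\pm[g,h](a\otimes b)&&\text{for }g\in\g_I,\ h\in\g_J,\ I\cap J=\varnothing,\tag{R1}\label{R1}\\
g(ab\otimes c)&=\sum\pm g'(a\otimes c')\,g''(b\otimes c'')&&\text{for }g\in\g_J,\ i\in J,\ a,b\in\oL_i,\ c\in\oL^{J\setminus i}.\tag{R2}\label{R2}
\end{align}
Here $\delta_ig=\sum g'\otimes g''$, the tensors $c',c''$ consist of the factors of $c$ indexed by $J'\setminus i$, $J''\setminus i$, and the signs are Koszul signs. The coproduct is given by an explicit rule, and $g(a)$ is primitive if all factors of $a$ are.
\end{thm}

The second theorem concerns general pairs. Let $\k$ be a field and let $G_j$ be the homotopy fibre of $A_j\to X_j$. The augmentation of the $\Lambda_j$-module $H_*(G_j)$ induces a map
\begin{equation}\label{eq:theta}
\theta_j:\Tor^{\Lambda_j}(\k,H_*(G_j))\to\Tor^{\Lambda_j}(\k,\k).
\end{equation}
Put $I_j=\Img\theta_j$ and $N_j=\Ker\theta_j$, and let $Q_j$ be $\Coker\theta_j$ with the homological degree lowered by one. For $S\subseteq J\subseteq[m]$ we define a finite dimensional bigraded space $\T(J,S)$ as a Lie algebra homology group (Definition \ref{dfn:T}). It depends only on $S$ and the full subcomplex $\K_J$.

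\begin{thm}[Theorem \ref{thm:tor} in the text]\label{thm:B}
Let $\k$ be a field and $\K$ any simplicial complex. Let $(X_j,A_j)$ be pairs of finite type with $X_j$ simply connected and $A_j$ connected. There is an isomorphism of bigraded vector spaces
\[\Tor^{H_*(\Omega\uxa^\K)}(\k,\k)\cong\bigoplus_{S\subseteq J\subseteq[m]}\T(J,S)\otimes\bigotimes_{j\in S}Q_j\otimes\bigotimes_{j\in J\setminus S}N_j\otimes\bigotimes_{j\notin J}I_j.\]
\end{thm}

In homological degrees $1$ and $2$ this counts minimal generators and relations. The formula was known for $\ZK$ with $\K$ flag \cite{Vy22}. Its shape is that of the formula for the ordinary homology of $\uxa^\K$ \cite{BBCG}.

When every $A_j$ is a point, the two theorems together give an explicit minimal presentation (Theorem \ref{thm:minimal}). For other pairs we determine the number of generators and relations in each degree, but we do not write the relations down. We also obtain the following consequences.
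\begin{itemize}
\item Over a field, $H_*(\Omega\ux^\K)$ is finitely generated, or finitely presented, exactly when all $\Lambda_j$ are. Its global dimension depends on $\K$ only through the $1$-skeleton (Corollary \ref{crl:finite}).
\item The Hopf algebra $H_*(\Omega\djk;\k)$ is primitively generated over every ring $\k$ over which it is free (Corollary \ref{crl:primitive}). This was conjectured in \cite[Conjecture 3.5]{Vy25}.
\item For a class of complexes containing all those of dimension at most $2$, the generators and relations are counted by the double homology of \cite{LPSS}, and we decide when $\k[\K]$ is a K2 algebra (Proposition \ref{prp:golod} and Corollary \ref{crl:k2}).
\end{itemize}

Section \ref{sec:prelim} collects the algebraic tools, and Section \ref{sec:lie} constructs $\g$. Theorem \ref{thm:A} is proved in Section \ref{sec:presentation}. Section \ref{sec:pushout} deduces Theorem \ref{thm:B} from a formula for the pushout product of two pairs. The applications are in Section \ref{sec:applications}.

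\section{Preliminary material}\label{sec:prelim}

Homology and tensor products are taken over a commutative ring $\k$. We follow the Koszul sign rule, and $[x,y]$ is the graded commutator. A bar denotes the augmentation ideal, and $P(V)$ is the Poincar\'e series of $V$. For graded modules $V_1,\dots,V_m$ we put $V^J=\bigotimes_{j\in J}V_j$ and identify $V^{I\sqcup J}$ with $V^I\otimes V^J$. Subsets of $[m]$ are identified with squarefree multidegrees in $\ZZ^m$. We write $\Kf$ for the flag complex with the same edges as $\K$. Thus $J\in\Kf$ means that $\K_J$ is $1$-neighbourly.

\subsection*{Loop homology and the cobar construction}

\begin{lmm}\label{lmm:split}
Let $\k$ be a field and let $F\to E\to B$ be a homotopy fibration of simply connected spaces such that $\Omega E\to\Omega B$ has a homotopy section. Then $H_*(\Omega E)$ is a free left $H_*(\Omega F)$-module, $\k\otimes_{H_*(\Omega F)}H_*(\Omega E)\cong H_*(\Omega B)$, and
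\[\Tor^{H_*(\Omega E)}(H_*(\Omega B),\k)\cong\Tor^{H_*(\Omega F)}(\k,\k).\]
\end{lmm}
\begin{proof}
Multiplication by the section is a homotopy equivalence $\Omega F\times\Omega B\to\Omega E$. This gives the first two claims, and the third follows by change of rings.
\end{proof}

We write $B_*$ and $\Omega_*$ for the bar and cobar constructions. The generator of $\Omega_*C$ corresponding to $c\in\overline C$ is $\langle c\rangle$, and our signs are
\begin{equation}\label{eq:cobar}
d\langle c\rangle=-\langle dc\rangle+\sum(-1)^{|c'|}\langle c'\rangle\langle c''\rangle,\qquad d[a|b]=(-1)^{|a|+1}[ab]\ \text{ for cycles }a,b.
\end{equation}
Consider connected dg algebras $\A$ and $1$-reduced dg coalgebras $C$ (that is, $\overline C$ lies in degrees $\geq2$) which are free as modules over $\ZZ$ or over a field. The functors $B_*$ and $\Omega_*$ preserve quasi-isomorphisms between such objects, and the standard maps
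\begin{equation}\label{eq:standard}
C\to B_*\Omega_*C,\quad \Omega_*B_*\A\to\A,\quad \k\oplus sV\to B_*T(V),\quad \Omega_*(C\otimes C')\to\Omega_*C\otimes\Omega_*C'
\end{equation}
are quasi-isomorphisms; see \cite{HMS}.

A quasi-isomorphism of bounded below complexes of free abelian groups is a homotopy equivalence, so it survives extension of scalars to $\k$. A bounded below complex of free $\k$-modules with projective homology is homotopy equivalent to its homology, so the K\"unneth isomorphism holds for such complexes.

\subsection*{Squarefree Lie algebras}

The following notion, and its use for monomial rings, come from \cite{Be05}. We give proofs, since we need arbitrary coefficients.

\begin{dfn}
A \emph{squarefree Lie algebra} is a graded module $\h=\bigoplus_{\varnothing\neq J\subseteq[m]}\h_J$ with brackets $\h_I\otimes\h_J\to\h_{I\sqcup J}$, defined for disjoint $I,J$, which are graded antisymmetric and satisfy the Jacobi identity for three pairwise disjoint sets. Its \emph{enveloping algebra} is
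\[U(\h)=T(\h)\big/\big(xy-(-1)^{|x||y|}yx-[x,y]\ :\ x\in\h_I,\ y\in\h_J,\ I\cap J=\varnothing\big).\]
We put $\h^+=\bigoplus_{|J|\geq2}\h_J$ and $\h(V)=\bigoplus_J\h_J\otimes V^J$. Both are squarefree Lie algebras.
\end{dfn}

Consider words $w=J_1\cdots J_r$ whose letters are nonempty subsets of $[m]$, and put $\h_w=\h_{J_1}\otimes\dots\otimes\h_{J_r}$. A \emph{swap} interchanges two adjacent disjoint letters, and words related by swaps are \emph{equivalent}. Fix a set $\mathcal W$ of representatives of the equivalence classes. Partially order the positions of $w$ by the transitive closure of the relation ``$p<q$ and $J_p\cap J_q\neq\varnothing$''. The words equivalent to $w$ correspond to the linear extensions of this order.

\begin{prp}\label{prp:pbw}
Multiplication $\bigoplus_{w\in\mathcal W}\h_w\to U(\h)$ is an isomorphism. If $\h$ has a differential which preserves each $\h_J$ and is a derivation of the bracket, it is an isomorphism of complexes.
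\end{prp}
\begin{proof}
Surjectivity follows by induction on word length. For injectivity we construct a retraction $\pi:T(\h)\to\bigoplus_{\mathcal W}\h_w$ which kills the defining ideal. Suppose that $\pi$ is defined on tensors of length $<r$ and kills all multiples of the relations of length $<r$. Let $z\in\h_w$ have length $r$. Choose a sequence of swaps from $w$ to its representative $w_0$, and apply a defining relation at each swap. This rewrites $z$ as $z_0+z_1$, with $z_0\in\h_{w_0}$ and $z_1$ of length $r-1$. Put $\pi(z)=z_0+\pi(z_1)$. It suffices to show that this is independent of the sequence, since $\pi$ then kills the multiples of the relations of length $r$.

The linear extensions of a partial order are the chambers of the braid arrangement in an open convex cone in $\mathbb R^r$, and swaps are wall crossings. The cone is simply connected. Hence every closed sequence of swaps is composed of backtracks and of circuits around strata of codimension two. A backtrack contributes zero by antisymmetry. A circuit is a square, formed by two swaps at separate places, or a hexagon, formed by three adjacent pairwise disjoint letters. Omitting Koszul signs and the other factors, their contributions are
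\[[a,b](cd-dc)-(ab-ba)[c,d]\quad\text{and}\quad [a,b]c+b[a,c]+[b,c]a-a[b,c]-[a,c]b-c[a,b].\]
Modulo relations of length $r-1$ the first is zero, and the second is $[[a,b],c]+[b,[a,c]]-[a,[b,c]]=0$. Thus $\pi$ is well defined. The last claim holds because multiplication is a chain map.
\end{proof}

If $\k$ is a field and $\h$ is of finite type and positively graded, the Cartier--Foata identity \cite{CF} for the set $\mathcal W$ now gives
\begin{equation}\label{eq:CF}
1/P(U(\h))=\sum_{\{J_1,\dots,J_n\}}(-1)^nP(\h_{J_1})\cdots P(\h_{J_n}),
\end{equation}
where the sum is over all families of pairwise disjoint nonempty subsets, including the empty family.

Let $\CE_n(\h)$ be the sum of the modules $\h_{J_1}\otimes\dots\otimes\h_{J_n}$ over these families. We write its elements as graded exterior products $h_1\wedge\dots\wedge h_n$. The usual Chevalley--Eilenberg formula
\[d(z\otimes h_1\wedge\dots\wedge h_n)=\sum_p\pm zh_p\otimes h_1\cdots\widehat{h_p}\cdots h_n+\sum_{p<q}\pm z\otimes[h_p,h_q]\wedge h_1\cdots\widehat{h_p}\cdots\widehat{h_q}\cdots h_n\]
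involves only brackets of elements with disjoint multidegrees, so it defines a differential on $U(\h)\otimes\CE(\h)$. The second sum alone makes $\CE(\h)$ a complex.

\begin{prp}\label{prp:resolution}
Over a field, $U(\h)\otimes\CE(\h)$ is a free resolution of $\k$. In particular, $\Tor^{U(\h)}(\k,\k)=H(\CE(\h))$ is concentrated in squarefree multidegrees.
\end{prp}
\begin{proof}
Filter by the total number of factors from $\h$. By Proposition \ref{prp:pbw}, the associated graded complex is the complex for $\h$ with the zero bracket. It splits according to the class $w$ of the word formed by all the factors. The exterior factors may be any set of maximal positions of $w$. Hence the summand of $w$ is the tensor product of $\h_w$ and the augmented chain complex of the simplex on the maximal positions. This is acyclic unless $w$ is empty.
\end{proof}

\section{The Lie algebra of a simplicial complex}\label{sec:lie}

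For coaugmented dg coalgebras $C_1,\dots,C_m$, let $C^\K=\bigoplus_{\sigma\in\K}\overline C^\sigma$, a subcoalgebra of $C_1\otimes\dots\otimes C_m$. For complexes $V_j$, write $sV_j=\k e_j\otimes V_j$ with $|e_j|=1$, and make $sV_j$ primitive in $\k\oplus sV_j$. Define the multigraded objects
\[C_\K(V)=(\k\oplus sV)^\K,\qquad T_\K(V)=\Omega_*C_\K(V).\]
We omit $V$ when every $V_j$ is $\k$ in degree $0$. Then $C_\K$ is the exterior face coalgebra with basis $e_\sigma$, $\sigma\in\K$. The algebra $T_\K$ is free on the elements $x_\sigma=\langle e_\sigma\rangle$ of degree $|\sigma|-1$, where $\varnothing\neq\sigma\in\K$, and
\[dx_\sigma=\sum_{\sigma=\rho\sqcup\tau,\ \rho,\tau\neq\varnothing}(-1)^{|\rho|+\#\{(i,j)\in\rho\times\tau\,:\,i>j\}}x_\rho x_\tau.\]
The terms for $(\rho,\tau)$ and $(\tau,\rho)$ add up to $\pm[x_\rho,x_\tau]$.

\begin{dfn}
Let $\G_J\subseteq(T_\K)_J$ be the subcomplex spanned by the iterated commutators of generators $x_{\sigma_1},\dots,x_{\sigma_r}$, $r\geq 1$, with $J=\sigma_1\sqcup\dots\sqcup\sigma_r$. Then $\G=\bigoplus\G_J$ is a squarefree dg Lie algebra, and we put $\g=\g(\K)=H(\G)$.
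\end{dfn}

The module $\g_J$ depends only on $\K_J$, and $\g_{\{j\}}$ is free on the class $u_j$ of $x_{\{j\}}$. Up to regrading, $\g$ is the squarefree part of the homotopy Lie algebra of $\k[\K]$. Over a field, Berglund \cite{Be06,Be05} computed it from intervals in a finite lattice; we shall not need this.

Moving the factors from $V$ to the right identifies $T_\K(V)_J$ with $(T_\K)_J\otimes V^J$, compatibly with products and differentials. We write $x(v)$ for the element corresponding to $x\otimes v$.

\begin{lmm}\label{lmm:free}
The map $U(\G(V))\to T_\K(V)$, $g\otimes v\mapsto g(v)$, is an isomorphism of dg algebras. If $\k$ is a field and the $V_j$ have zero differential, then $H(T_\K(V))\cong U(\g(V))$.
\end{lmm}
\begin{proof}
The inverse sends the free generator $x_\sigma(v)$ to $x_\sigma\otimes v$. These elements generate $U(\G(V))$, because $\G$ is spanned by brackets of the $x_\sigma$ with disjoint multidegrees. The second claim follows from Proposition \ref{prp:pbw} and the K\"unneth theorem.
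\end{proof}

\begin{lmm}\label{lmm:join}
If $\K=\K_1\ast\K_2$ and $J$ meets the vertex sets of both factors, then $\g_J=0$. In particular, $\g_J=0$ if $J\in\K$ and $|J|\geq2$.
\end{lmm}
\begin{proof}
The map $T_\K\to T_{\K_1}\otimes T_{\K_2}$ is a quasi-isomorphism: apply \eqref{eq:standard} with each $V_j=\k$ placed in degree $2$, which only regrades. It kills the generators that involve both factors, and the images of $T_{\K_1}$ and $T_{\K_2}$ commute. Hence it kills $\G_J$. By Lemma \ref{lmm:free} and Proposition \ref{prp:pbw}, $\G_J$ is a direct summand of the complex $T_\K$, so it is acyclic.
\end{proof}

For example, if $I$ is a missing face, then $\G_I$ is obtained from the acyclic complex of the simplex by omitting $x_I$. Hence $\g_I$ is free of rank one, on the class of $dx_I$ in degree $|I|-2$.

\subsection*{Doubling maps}

Fix a vertex $i$ and graded modules $V_j$, $j\neq i$, with zero differential. Put $T'=T_{\K\setminus i}(V)$ and $D=C_{\lk i}(V)$. Let $\cN(V)=T'\otimes D$ be the free dg $T'$-module with
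\[d(1\otimes c)=\sum\langle c'\rangle\otimes c'',\qquad\langle1\rangle:=0.\]
Declare the generators of $T'$ primitive. Their differentials are sums of commutators, so $T'$ becomes a dg bialgebra. Give $\cN(V)$ the tensor product coalgebra structure $\delta$, which is $T'$-linear. Then $\delta$ is a chain map. Indeed, it suffices to check this on $1\otimes c$, and since $D$ is cocommutative both $\delta d$ and $d\delta$ send this element to
\[\sum\big(\langle c'\rangle\otimes1+1\otimes\langle c'\rangle\big)\cdot\big((1\otimes c'')\otimes(1\otimes c''')\big).\]
As before, $\cN(V)_I=\cN_I\otimes V^I$ in squarefree multidegrees, compatibly with $d$ and $\delta$.

\begin{lmm}\label{lmm:kappa}
For $i\in J$ there is an isomorphism of complexes
\[\kappa:\cN_{J\setminus i}\to\G_J,\qquad x_{\sigma_1}\cdots x_{\sigma_r}\otimes c\mapsto[x_{\sigma_1},[\dots[x_{\sigma_r},\langle e_ic\rangle]\dots]].\]
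\end{lmm}
\begin{proof}
The displayed commutators span $\G_J$ by the Jacobi identity. They are independent, as one sees from their monomials that end in a generator involving $i$. Formula \eqref{eq:cobar} and cocommutativity give $d\langle e_ic\rangle=\sum[\langle c'\rangle,\langle e_ic''\rangle]$, so $\kappa$ is a chain map.
\end{proof}

In particular, $\G_J$ is a complex of free modules of finite rank, obtained from $\ZZ$ by extension of scalars. Transporting $\delta$ along $\kappa$ gives chain maps $\G_J\to\bigoplus\G_{J'}\otimes\G_{J''}$, where $J'\cup J''=J$ and $J'\cap J''=\{i\}$. If $\g$ is projective, they induce the \emph{doubling maps} $\delta_i$ on $\g$. The counit of $\cN$ shows that $\delta_iu_i=u_i\otimes u_i$ and that, for $g\in\g^+$,
\begin{equation}\label{eq:counit}
\delta_ig\in u_i\otimes g+g\otimes u_i+\g^+\otimes\g^+.
\end{equation}

\subsection*{Lie algebra homology}

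In this subsection $\k$ is a field.

\begin{dfn}\label{dfn:T}
For $S\subseteq J\subseteq[m]$, let $\g^S$ be the subalgebra of $\g$ spanned by $\g^+$ and the $u_j$ with $j\in S$. Put
\[\T_n(J,S)=H_n(\CE(\g^S)_J),\]
and let $\T_{n,q}(J,S)$ be its part of internal degree $q$.
\end{dfn}

Thus $\T(\varnothing,\varnothing)=\k$. For $J\neq\varnothing$, the group $\T_n(J,S)$ vanishes unless $1\leq n\leq|J|$. The group $\T_1(J,J)$ is the quotient of $\g_J$ by the brackets.

For $W\subseteq[m]$ let $\k[z_W]=\k[z_j:j\in W]$, where $z_j$ has multidegree $\{j\}$. Define $U(\g)\to\k[z_W]$ by sending $u_j$ to $z_j$ for $j\in W$, and sending $\g^+$ and the remaining $u_j$ to zero.

\begin{lmm}\label{lmm:coefficients}
There is a multigraded isomorphism
\[\Tor^{U(\g)}(\k[z_W],\k)\cong\bigoplus_{J\subseteq[m]}\k[z_{J\cap W}]\otimes\T(J,J\setminus W).\]
\end{lmm}
\begin{proof}
By Proposition \ref{prp:resolution}, the left side is the homology of $\k[z_W]\otimes\CE(\g)$. The right side is the homology of the subcomplex $\bigoplus_J\k[z_{J\cap W}]\otimes\CE(\g^{J\setminus W})_J$. Filter both by $\sum_p(|J_p|-1)$, where $J_1,\dots,J_n$ are the multidegrees of the exterior factors. Brackets raise this number by one, so the associated graded differential only replaces a factor $u_j$, $j\in W$, by $z_j$. Fix the factors other than these $u_j$, and let $J$ be their total multidegree. What remains is the Koszul complex of $\k[z_W]$ on the elements $z_j$, $j\in W\setminus J$. Its homology is $\k[z_{J\cap W}]$. The filtration is finite, so the inclusion is a quasi-isomorphism.
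\end{proof}

\section{A presentation of the loop homology}\label{sec:presentation}

\subsection*{A chain model}

Let $\A_1,\dots,\A_m$ be connected dg algebras. We assume that $\k$ is a field, or that they are obtained by extension of scalars from $\ZZ$-free dg algebras. Put
\[\Phi_\K(\A)=\Omega_*\big((B_*\A)^\K\big).\]

\begin{prp}\label{prp:model}
For simply connected spaces $X_j$ there are such dg algebras $\A_j$ with $H(\A_j)=\Lambda_j$, and an isomorphism of algebras $H(\Phi_\K(\A))\cong H_*(\Omega\ux^\K)$. It is natural for pointed maps of the $X_j$ and for inclusions of simplicial complexes.
\end{prp}
\begin{proof}
Let $Z_j$ be the simplicial set of singular simplices of $X_j$ whose $1$-skeleton is sent to the base point. Let $C_j$ be its normalised chain coalgebra and let $\A_j=\Omega_*C_j$. The polyhedral product $Z^\K\subseteq\prod Z_j$ is a $1$-reduced model of $\ux^\K$. The shuffle map is a natural map of coalgebras \cite{EM}, so it restricts to $C^\K\to C_*(Z^\K)$. Filter this map by the skeleta of $\K$. The associated graded map is the sum of the shuffle maps $\overline C^\sigma\to\overline C_*(\bigwedge_{j\in\sigma}Z_j)$, which are quasi-isomorphisms. Together with $C_j\to B_*\A_j$, this gives natural quasi-isomorphisms
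\[\Omega_*C_*(Z^\K)\longleftarrow\Omega_*(C^\K)\longrightarrow\Phi_\K(\A).\]
Adams' theorem \cite{Adams} identifies the homology of the left term with $H_*(\Omega\ux^\K)$, and that of $\A_j$ with $\Lambda_j$.
\end{proof}

From now on write $\Lambda_j=H(\A_j)$. The inclusions of dg coalgebras $\k\oplus s\oA_j\subseteq B_*\A_j$ give a map of dg algebras
\[U(\G(\oA))=T_\K(\oA)\longrightarrow\Phi_\K(\A).\]
On homology we obtain natural classes $g(a)\in H(\Phi_\K(\A))$ for $g\in\g_J$ and $a\in\oL^J$. In the topological situation, $u_j(a)$ is the image of $a$ under the inclusion of $X_j$.

\subsection*{The relations}

In this subsection $\g$ and the $\Lambda_j$ are projective. Let $\cP_\K(\Lambda)$ be the quotient of the tensor algebra on $\g(\oL)$ by \eqref{R1} and \eqref{R2}.

\begin{lmm}\label{lmm:relations}
The classes $g(a)$ satisfy \eqref{R1} and \eqref{R2}. Hence they define a map of algebras $\varphi:\cP_\K(\Lambda)\to H(\Phi_\K(\A))$.
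\end{lmm}
\begin{proof}
Relation \eqref{R1} holds already in $U(\G(\oA))$. For \eqref{R2}, fix $i$, and for $j\neq i$ let $V_j\subseteq\oA_j$ be the module of cycles. Let the generators of $T'=T_{\K\setminus i}(V)$ act on $\Phi_\K(\A)$ by commutators. This makes $\Phi_\K(\A)$ a dg $T'$-module, on which the generators act by derivations. Therefore the convolution $f\ast f'=\mu(f\otimes f')\delta$ of two $T'$-linear maps $\cN(V)\to\Phi_\K(\A)$ is again $T'$-linear.

For $\beta\in\overline{B_*\A_i}$, let $\eta_\beta:\cN(V)\to\Phi_\K(\A)$ be the $T'$-linear map of degree $|\beta|-1$ with $\eta_\beta(1\otimes c)=\langle\beta\otimes c\rangle$. We claim that
\begin{equation}\label{eq:eta}
d\eta_\beta-(-1)^{|\beta|-1}\eta_\beta d=-\eta_{d\beta}+\sum(-1)^{|\beta'|}\eta_{\beta'}\ast\eta_{\beta''},
\end{equation}
where the sum is over the reduced coproduct of $\beta$. Both sides are $T'$-linear, so we evaluate them on $1\otimes c$. By \eqref{eq:cobar},
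\[d\langle\beta\otimes c\rangle=-\langle d\beta\otimes c\rangle+\sum(-1)^{|\beta'|+(|\beta''|-1)|c'|}\langle\beta'\otimes c'\rangle\langle\beta''\otimes c''\rangle,\]
summed over the full coproducts of $\beta$ and $c$. Since $D$ is cocommutative, the terms with $\beta'=1$ or $\beta''=1$ add up to
\[\sum(-1)^{(|\beta|-1)|c'|}[\langle c'\rangle,\langle\beta\otimes c''\rangle]=(-1)^{|\beta|-1}\eta_\beta d(1\otimes c).\]
The other terms give the right side of \eqref{eq:eta}.

Now take $\beta=[a|b]$ for cycles $a,b\in\oA_i$. The right side of \eqref{eq:eta} becomes $(-1)^{|a|}(\eta_{[ab]}-\eta_{[a]}\ast\eta_{[b]})$, so $\eta_{[ab]}$ is homotopic to $\eta_{[a]}\ast\eta_{[b]}$. For $n\in\cN_{J\setminus i}$ and $v\in V^{J\setminus i}$ we have $\eta_{[a]}(n\otimes v)=(-1)^{|a||n|}\kappa(n)(a\otimes v)$. Passing to homology gives \eqref{R2}.
\end{proof}

By \eqref{R2}, $a\mapsto u_j(a)$ defines a map of algebras $\Lambda_j\to\cP_\K(\Lambda)$, which we suppress from the notation.

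\begin{lmm}\label{lmm:span}
The multiplication map $\mu:U(\g^+(\oL))\otimes\Lambda_1\otimes\dots\otimes\Lambda_m\to\cP_\K(\Lambda)$ is surjective.
\end{lmm}
\begin{proof}
Let $\cP^+$ be the image of $U(\g^+(\oL))$. Take $a\in\oL_i$ and $g\in\g_J$ with $|J|\geq2$. Then $a\cdot g(b)\in\cP^+\Lambda_i$. This follows from \eqref{R1} if $i\notin J$, and from \eqref{R2} and \eqref{eq:counit} if $i\in J$. By induction on the length of monomials,
\begin{equation}\label{eq:move}
\Lambda_i\cP^+\subseteq\cP^+\Lambda_i.
\end{equation}
By \eqref{R1} we also have $[a,a_j]\in\cP^+$ for $a_j\in\Lambda_j$, $j\neq i$. In a product $a\cdot a_1\cdots a_m$ with $a_j\in\Lambda_j$, move $a$ to the right until it meets $a_i$. The error terms lie in $\Lambda_1\cdots\Lambda_{j-1}\cP^+\Lambda_{j+1}\cdots\Lambda_m$, which is contained in $\Img\mu$ by \eqref{eq:move}. Using \eqref{eq:move} once more, we see that $\Img\mu$ is closed under left multiplication by $\Lambda_i$. It is also closed under left multiplication by $\cP^+$, and it contains $1$.
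\end{proof}

\subsection*{The main theorem}

Sending $1$ to $1$ and $a\in\oA_j$ to $\langle[a]\rangle$ defines a chain map $\A_j\to\Phi_\K(\A)$. Multiplying in $\Phi_\K(\A)$ gives a natural chain map
\[\Psi:U(\G^+(\oA))\otimes\A_1\otimes\dots\otimes\A_m\longrightarrow\Phi_\K(\A).\]
If $\g$ and the $\Lambda_j$ are projective, Proposition \ref{prp:pbw} and the K\"unneth theorem identify the homology of the source of $\Psi$ with the source of $\mu$, and then
\begin{equation}\label{eq:factor}
H(\Psi)=\varphi\circ\mu.
\end{equation}

\begin{prp}\label{prp:psi}
The map $\Psi$ is a quasi-isomorphism. No projectivity assumption is needed.
\end{prp}
\begin{proof}
By Proposition \ref{prp:pbw}, both complexes are free and commute with extension of scalars. A map of free complexes over $\ZZ$ which is a quasi-isomorphism over $\mathbb Q$ and over all $\mathbb F_p$ is a quasi-isomorphism. We may therefore assume that $\k$ is a field. Both sides then preserve quasi-isomorphisms in the $\A_j$.

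\emph{Case 1: $\A_j=T(V_j)$ with zero differential.} Passing to direct limits, assume that $V_j$ is finite dimensional, with Poincar\'e series $v_j$. By \eqref{eq:standard} and Lemma \ref{lmm:free}, $H(\Phi_\K(\A))\cong U(\g(V))$. This algebra is generated by the classes $g(v)$, so $\varphi$ is surjective. By Lemma \ref{lmm:span} and \eqref{eq:factor}, so is $H(\Psi)$.

We compare Poincar\'e series. In \eqref{eq:CF} for $\g(V)$, sum first over the singletons in the family. Letting $F$ run over families of pairwise disjoint sets of size at least $2$, we get
\begin{align*}
\frac1{P(U(\g(V)))}&=\sum_F(-1)^{|F|}\prod_{J\in F}\Big(P(\g_J)\prod_{j\in J}v_j\Big)\prod_{j\notin\bigcup F}(1-v_j)\\
&=\prod_{j=1}^m(1-v_j)\cdot\sum_F(-1)^{|F|}\prod_{J\in F}\Big(P(\g_J)\prod_{j\in J}\frac{v_j}{1-v_j}\Big).
\end{align*}
Since $P(\Lambda_j)=1/(1-v_j)$ and $P(\oL_j)=v_j/(1-v_j)$, the last expression is the reciprocal of the Poincar\'e series of the source of $\mu$. Hence $H(\Psi)$ is bijective.

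\emph{Case 2: $\A_j=T(V_j)$, where $V_j$ is a complex.} Choose quasi-isomorphisms $H(V_j)\to V_j$. They induce quasi-isomorphisms $T(H(V_j))\to\A_j$, and Case 1 applies.

\emph{Case 3: the general case.} Replacing $\A_j$ by $\Omega_*B_*\A_j$, we may assume that $\A_j=(T(V_j),d_1+d_2)$, with $V_j$ in positive degrees, $d_1$ linear and $d_2$ quadratic. Filter both complexes by the total number of letters from the $V_j$. An element with $r$ letters has degree at least $r$, so the filtration is finite in each degree. The associated graded map is $\Psi$ for the algebras $(T(V_j),d_1)$, and Case 2 applies.
\end{proof}

\begin{thm}\label{thm:presentation}
Suppose that $\g$ and all $\Lambda_j$ are projective $\k$-modules. Then $\varphi$ and $\mu$ are isomorphisms. In particular, for simply connected spaces $X_j$ there is a natural isomorphism of algebras
\[\cP_\K(\Lambda)\cong H_*(\Omega\ux^\K;\k),\]
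and this algebra is a projective $\k$-module.
\end{thm}
\begin{proof}
The composite $\varphi\circ\mu$ is bijective by \eqref{eq:factor} and Proposition \ref{prp:psi}, and $\mu$ is surjective by Lemma \ref{lmm:span}. Hence both maps are bijective. The source of $\mu$ is projective by Proposition \ref{prp:pbw}. Now apply Proposition \ref{prp:model}.
\end{proof}

\begin{thm}\label{thm:coproduct}
Under the same assumptions, the coproduct of $g(a)\in H_*(\Omega\ux^\K;\k)$ is computed as follows.
\begin{enumerate}
\item Replace each factor $a_j$ of $a$ by $\Delta a_j\in\Lambda_j\otimes\Lambda_j$.
\item Using $b'\otimes b''=(b'\otimes1)(1\otimes b'')$ and \eqref{R2}, expand the result into products of terms $h(b)$ in which every factor of $b$ lies in $\oL_j\otimes1$ or in $1\otimes\oL_j$.
\item Replace $h(b)$ by $h(b)\otimes1$ if all factors are of the first kind, by $1\otimes h(b)$ if all are of the second kind, and by $0$ otherwise.
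\end{enumerate}
In particular, $g(a)$ is primitive if all $a_j$ are primitive.
\end{thm}
\begin{proof}
The diagonal factors as $\ux^\K\to(\underline{X\times X},\underline\ast)^\K\to\ux^\K\times\ux^\K$. By naturality the first map performs step (1), and step (2) is a computation in the loop homology of the middle space. Let $h\in\g_J$, and write $J=J_1\sqcup J_2$ according to the kinds of the factors of $b$. Then $h(b)$ comes from $\ux^{\K_J}$, mapped to the middle space by the corresponding inclusions $X_j\to X_j\times X_j$. The composite to $\ux^\K\times\ux^\K$ factors as
\[\ux^{\K_J}\to\ux^{\K_{J_1}\ast\K_{J_2}}=\ux^{\K_{J_1}}\times\ux^{\K_{J_2}}\to\ux^\K\times\ux^\K.\]
If $J_1$ and $J_2$ are both nonempty, the first map kills $h(b)$ by naturality and Lemma \ref{lmm:join}. Otherwise the composite is the inclusion into one factor. This gives step (3).
\end{proof}

\section{Loop homology of a pushout product}\label{sec:pushout}

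In this section $\k$ is a field. Call a $CW$-pair $(X,A)$ of finite type \emph{admissible} if $X$ is simply connected and $A$ is connected. For bigraded spaces we use Poincar\'e series in $\ZZ[[s,t]]$, where $s$ records the homological degree and $t$ the internal degree. For an admissible pair $(X_j,A_j)$, let $p_j,q_j,r_j$ be the series of the spaces $I_j,Q_j,N_j$ defined after \eqref{eq:theta}.

\subsection*{Two pairs}

\begin{prp}\label{prp:two}
Let $(X_1,A_1)$ and $(X_2,A_2)$ be admissible, and let $Y=X_1\times A_2\cup A_1\times X_2$. Then $Y$ is simply connected, and
\[P\big(\Tor^{H_*(\Omega Y)}(\k,\k)\big)=p_1p_2+s\,(p_1q_2+q_1p_2+r_1r_2+r_1q_2+q_1r_2).\]
\end{prp}
\begin{proof}
Put $X=X_1\times X_2$, $\Lambda=H_*(\Omega X)=\Lambda_1\otimes\Lambda_2$ and $H=H_*(\Omega Y)$. Let $PX_j$ be the space of paths starting at the base point, and realise $G_j\subseteq PX_j$ as the paths ending in $A_j$. It is connected. Put $G=G_1\times G_2$ and $M_j=\H_*(G_j)$. The homotopy fibre of $Y\to X$ is
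\[F=PX_1\times G_2\cup G_1\times PX_2\simeq G_1\ast G_2\simeq\Sigma(G_1\wedge G_2).\]
Hence $Y$ is simply connected, and $H_F:=H_*(\Omega F)$ is a tensor algebra by the Bott--Samelson theorem. Since $X_1\vee X_2\subseteq Y$, the map $\Omega Y\to\Omega X$ has a homotopy section.

\emph{Step 1: a two-term complex.} By Lemma \ref{lmm:split}, $\Tor^H_n(\Lambda,\k)=\Tor^{H_F}_n(\k,\k)$, which vanishes for $n\geq2$. Therefore $\Tor_n^H(\Lambda,\overline H)=0$ for $n\geq1$, and $\Lambda\otimes^L_H\k$ is represented by the complex of $\Lambda$-modules
\[\mathcal C=[\Lambda\otimes_H\overline H\to\Lambda]\]
in degrees $1$ and $0$. Consequently $\Tor^H(\k,\k)=H(\k\otimes^L_\Lambda\mathcal C)$. We have $H_0(\mathcal C)=\k$ and $H_1(\mathcal C)=\overline H_F/\overline H_F^2$, embedded in $\Lambda\otimes_H\overline H=\k\otimes_{H_F}\overline H$ by the inclusion $H_F\subseteq H$.

\emph{Step 2: a geometric model of $\mathcal C$.} Concatenation with loops in $X$ preserves $F$ and $G$. Hence the boundary map of the pair $(F,G)$ is a complex of $\Lambda$-modules
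\[\mathcal C'=[H_{*+1}(F,G)\to H_*(G)].\]
The inclusion $G\to F$ is null homotopic, so $H_0(\mathcal C')=\k$ and $H_1(\mathcal C')=\H_{*+1}(F)$. The inclusion $(PY,\Omega Y)\subseteq(F,G)$ is equivariant for loops in $Y$, and $H_{*+1}(PY,\Omega Y)\cong\overline H$. It therefore induces a $\Lambda$-linear chain map $\mathcal C\to\mathcal C'$, which is an isomorphism on $H_0$.

On $H_1$ this map is induced by the composite $(PF,\Omega F)\to(PY,\Omega Y)\subseteq(F,G)$. A point of $PF$ is a square $(x,y)\mapsto\gamma(x)(y)$ in $X$ which is constant on the sides $x=0$ and $y=0$. The composite restricts it to the side $y=1$, whereas evaluation $\gamma\mapsto\gamma(1)$ restricts it to the side $x=1$. Sliding one side across the square to the other, with fixed endpoints, is a homotopy of maps of pairs. Thus the map on $H_1$ is the homology suspension $\overline H_F/\overline H_F^2\to\H_{*+1}(F)$. This is bijective because $F$ is a suspension, so $\mathcal C\to\mathcal C'$ is a quasi-isomorphism.

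\emph{Step 3: the calculation.} The two pieces of $F$ intersect in $G$, and $H_{*+1}(PX_j,G_j)\cong M_j$. By excision and the K\"unneth theorem,
\[H_{*+1}(F,G)\cong\big(M_1\otimes H_*(G_2)\big)\oplus\big(H_*(G_1)\otimes M_2\big).\]
So $\mathcal C'$ is the part in degrees $\leq1$ of $\mathcal C_1\otimes\mathcal C_2$, where $\mathcal C_j=[M_j\to H_*(G_j)]$ is quasi-isomorphic to $\k$. The quotient of $\mathcal C_1\otimes\mathcal C_2$ by $\mathcal C'$ is $M_1\otimes M_2$ in degree $2$. The quotient map is the tensor product of the projections of $\mathcal C_j$ onto $M_j$, and these induce the connecting maps
\[\partial_j:\Tor^{\Lambda_j}_n(\k,\k)\to\Tor^{\Lambda_j}_{n-1}(\k,M_j).\]
Applying $\k\otimes_\Lambda^L-$ and the K\"unneth theorem, we obtain exact sequences
\[0\to\Coker(\partial_1\otimes\partial_2)_{n-1}\to\Tor_n^H(\k,\k)\to\Ker(\partial_1\otimes\partial_2)_n\to0,\]
where the cokernel is graded as a quotient of $\Tor^{\Lambda_1}(\k,M_1)\otimes\Tor^{\Lambda_2}(\k,M_2)$. The kernel, image and cokernel of $\partial_j$ are $I_j$, $Q_j$ and $N_j$. Hence the required series is
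\[(p_1+sq_1)(p_2+sq_2)-s^2q_1q_2+s\big((r_1+q_1)(r_2+q_2)-q_1q_2\big),\]
which is the stated expression.
\end{proof}

\subsection*{A Hochster-type formula}

\begin{thm}\label{thm:tor}
For any $\K$ and any admissible pairs $(X_j,A_j)$, the space $\uxa^\K$ is simply connected, and there is an isomorphism of bigraded vector spaces
\[\Tor^{H_*(\Omega\uxa^\K)}(\k,\k)\cong\bigoplus_{S\subseteq J\subseteq[m]}\T(J,S)\otimes Q^S\otimes N^{J\setminus S}\otimes I^{[m]\setminus J}.\]
\end{thm}
\begin{proof}
For a vertex $v$, regard $\K\setminus v$ and $\lk v$ as complexes on $[m]\setminus v$. Then
\[\uxa^\K=\uxa^{\K\setminus v}\times A_v\ \cup\ \uxa^{\lk v}\times X_v.\]
By induction on $m$ and Proposition \ref{prp:two}, the pair $(\uxa^{\K\setminus v},\uxa^{\lk v})$ is admissible and $\uxa^\K$ is simply connected. Moreover, the Poincar\'e series of the left side of the formula has the form $\alpha p_v+\beta q_v+\gamma r_v$, where $\alpha,\beta,\gamma$ do not depend on the pair $(X_v,A_v)$. The right side visibly has the same property.

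Consider the three \emph{test pairs}
\[(\ast,\ast),\qquad(S^3,\ast),\qquad(C\Omega S^3,\Omega S^3),\]
using a $CW$-model of finite type for $\Omega S^3$. Their triples $(p,q,r)$ are $(1,0,0)$, $(1,t^2,0)$ and $(1,0,t^2/(1-t^2))$, which are linearly independent over the domain $\ZZ[[s,t]]$. So, with the other pairs fixed, the formula holds for every pair at $v$ once it holds for the three test pairs. By induction on the number of other pairs, we may assume that all pairs are test pairs.

A vertex carrying $(\ast,\ast)$ can be deleted without changing either side. Let $W$ be the set of vertices carrying the third test pair, so that the rest carry the second. Then $\uxa^\K$ is the homotopy fibre of the projection $(S^3,\ast)^\K\to\prod_{j\in W}S^3$, which has a homotopy section after looping. By Propositions \ref{prp:model} and \ref{prp:psi} (Case 1), the loop homology of $(S^3,\ast)^\K$ is $U(\g)$, with the degree in multidegree $\alpha$ raised by $2\sum_j\alpha_j$. Here we use that $\A_j$ receives a quasi-isomorphism from the tensor algebra on one generator of degree $2$. The projection factors through $(S^3)^m$, so by naturality and Lemma \ref{lmm:join} it induces the map $U(\g)\to\k[z_W]$ of Lemma \ref{lmm:coefficients}. That lemma and Lemma \ref{lmm:split} give the series
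\[\sum_{J\subseteq[m]}P(\T(J,J\setminus W))\,(t^2)^{|J\setminus W|}\Big(\frac{t^2}{1-t^2}\Big)^{|J\cap W|}\]
for the left side. This is also the series of the right side.
\end{proof}

\section{Applications to polyhedral products}\label{sec:applications}

Except in Corollary \ref{crl:primitive}, $\k$ is a field and all pairs are admissible. Recall that $\Tor_1$ and $\Tor_2$ of a connected algebra are the spaces of generators and relations in a minimal presentation. If $A_j=\ast$, then $H_*(G_j)=\Lambda_j$, so $I_j=\k$, $N_j=0$ and $(Q_j)_n=\Tor^{\Lambda_j}_{n+1}(\k,\k)$ for $n\geq0$. Thus Theorem \ref{thm:tor} has the special cases
\begin{align}
\Tor^{H_*(\Omega\ux^\K)}(\k,\k)&\cong\bigoplus_J\T(J,J)\otimes Q^J,\label{eq:point}\\
\Tor^{H_*(\Omega(\underline{CA},\underline A)^\K)}(\k,\k)&\cong\bigoplus_J\T(J,\varnothing)\otimes\bigotimes_{j\in J}\H_*(A_j).\label{eq:cone}
\end{align}

\subsection*{Minimal presentations}

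Choose minimal presentations $\Lambda_j=T(V_j)/(R_j)$. Choose a graded complement $\mathfrak q_J\subseteq\g_J$ to the brackets, so that $\mathfrak q_J\cong\T_1(J,J)$. By Proposition \ref{prp:resolution}, $U(\g)$ has a minimal presentation with generators $\bigoplus\mathfrak q_J$ and spaces of relations $\mathfrak r_J\cong\T_2(J,J)$ of squarefree multidegree. Finding these is a finite computation that involves only $\K$.

\begin{thm}\label{thm:minimal}
The algebra $H_*(\Omega\ux^\K)$ has a minimal presentation with generators $g(v)$, indexed by $\bigoplus_J\mathfrak q_J\otimes V^J$, and relations of two types:
\begin{enumerate}
\item $\rho(v)=0$, indexed by $\bigoplus_J\mathfrak r_J\otimes V^J$;
\item $g(r\otimes v)=0$, indexed by $\bigoplus_{i\in J\subseteq[m]}\mathfrak q_J\otimes R_i\otimes V^{J\setminus i}$, where the left side is expanded using \eqref{R2} and \eqref{R1}.
\end{enumerate}
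\end{thm}
\begin{proof}
By Theorem \ref{thm:presentation} and Case 1 of Proposition \ref{prp:psi}, $\cP_\K(T(V))=U(\g(V))$. This algebra has generators and relations only in squarefree multidegrees $J$, where it is obtained from $U(\g)$ by tensoring with $V^J$. Hence it is presented by the stated generators and the relations (1).

By definition, $\cP_\K(\Lambda)$ is the quotient of $\cP_\K(T(V))$ by the elements $g(y\otimes c)$ in which $y$ lies in one of the ideals $(R_i)$. Apply \eqref{R2} repeatedly, in all positions. This writes such an element as a sum of products, each of which has a factor $h(r\otimes v)$ with $r\in R_i$ and $v$ a tensor of elements of the $V_j$. If $h$ is a bracket, then by \eqref{R1} this factor is a commutator with an entry of the same form and smaller multidegree. So the relations (2) suffice. In every degree, the numbers of generators and relations agree with $\Tor_1$ and $\Tor_2$ in \eqref{eq:point}, so the presentation is minimal.
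\end{proof}

\begin{rmk}
If the $X_j$ are spheres, there are no relations of type (2). For $\K=\partial\Delta^2$ we get the free product $(\Lambda_1\otimes\Lambda_2\otimes\Lambda_3)\ast T(w)$, in agreement with \cite[\S2]{Dob}. In particular, the relations $[b_i,w_I]=0$ for $i\in I$, whose analogues hold for $\djk$, should be omitted from the presentation for spheres quoted in \cite[Theorem 7.3]{SV26}.
\end{rmk}

The next lemma is the form that the colimit theorem of \cite{SV26} takes in \eqref{eq:point}.

\begin{lmm}\label{lmm:clique}
If $J\notin\Kf$, then $\T(J,J)=0$. If $J\in\Kf$, then $\T_{|J|}(J,J)\cong\k$.
\end{lmm}
\begin{proof}
The top term of $\CE(\g)_J$ is spanned by $\bigwedge_{j\in J}u_j$. This is a cycle when $J\in\Kf$, since $[u_i,u_j]=0$ for every edge $\{i,j\}$.

Now let $v,w\in J$ be non-adjacent. Let $H,H_1,H_2,H_0$ be the multigraded loop homology algebras of the polyhedral products of $(S^3,\ast)$ over the full subcomplexes on $J$, $J\setminus v$, $J\setminus w$, $J\setminus\{v,w\}$. By \cite[Proposition 2.1 and Theorem 3.6]{SV26}, $H$ is a free right module over each $H_i$, it is the amalgamated product $H_1\ast_{H_0}H_2$, and $1/P(H)=1/P(H_1)+1/P(H_2)-1/P(H_0)$. Consider the sequence
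\[0\to H\otimes_{H_0}\k\to(H\otimes_{H_1}\k)\oplus(H\otimes_{H_2}\k)\to\k\to0.\]
It is right exact because $H_1$ and $H_2$ generate $H$, and then exact by the identity of series. Each $\Tor^H(\k,H\otimes_{H_i}\k)=\Tor^{H_i}(\k,\k)$ vanishes in multidegree $J$. Hence so does $\Tor^H(\k,\k)$, which is $\T(J,J)$ in this multidegree.
\end{proof}

\begin{crl}\label{crl:finite}
The following hold for every simplicial complex $\K$.
\begin{enumerate}
\item $H_*(\Omega\ux^\K)$ is finitely generated, or finitely presented, if and only if all $\Lambda_j$ are.
\item $\gldim H_*(\Omega\ux^\K)=\max_{J\in\Kf}\sum_{j\in J}\gldim\Lambda_j$.
\item $H_*(\Omega\uxa^\K)$ is finitely presented if each $\Lambda_j$ is finitely presented and each $H_*(G_j)$ is a finitely presented $\Lambda_j$-module.
\end{enumerate}
\end{crl}
\begin{proof}
The spaces $\T(J,S)$ are finite dimensional, and $\T_0(J,S)=0$ for $J\neq\varnothing$. So $\Tor_{\leq n}$ in Theorem \ref{thm:tor} involves the $I_j$ only in degrees $\leq n$, and the $Q_j$ and $N_j$ only in degrees $<n$. This gives (3) and the ``if'' part of (1). The converse follows from the summands $J=\{j\}$ in \eqref{eq:point}. By Lemma \ref{lmm:clique}, the nonzero summands of \eqref{eq:point} are those with $J\in\Kf$ and $\Lambda_j\neq\k$ for all $j\in J$. Such a summand has top degree $|J|+\sum_{j\in J}(\gldim\Lambda_j-1)$, which gives (2).
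\end{proof}

\subsection*{Flag and Golod complexes}

For two classes of complexes, the groups $\T(J,S)$ reduce to simplicial homology.

\begin{prp}\label{prp:ss}
There is a spectral sequence
\[E^2_{n,q}=\T_{n,q}(J,S)\Longrightarrow\H_{n+q-|S|-1}(\lk_{\K_J}S),\]
where the target is zero if $S\notin\K$. If $\K$ is flag, then $\T_n(J,S)\cong\H_{n-|S|-1}(\lk_{\K_J}S)$, in internal degree $0$.
\end{prp}
\begin{proof}
Put $W=J\setminus S$. Map $T_\K$ to $\k[z_W]$ by sending $x_{\{j\}}$ to $z_j$ for $j\in W$ and the other generators to zero. Since $H(T_\K)=U(\g)$, there is an Eilenberg--Moore spectral sequence of multigraded $\k[z_W]$-modules
\begin{equation}\label{eq:EM}
\Tor^{U(\g)}(\k[z_W],\k)\Longrightarrow H(\k[z_W]\otimes^L_{T_\K}\k).
\end{equation}
In multidegree $J$ its $E^2$ term is $\T(J,S)$, by Lemma \ref{lmm:coefficients}. The target is the homology of the twisted tensor product $\k[z_W]\otimes C_\K$. In multidegree $J$ this has the basis $\prod_{j\in J\setminus\sigma}z_j\otimes e_\sigma$, where $S\subseteq\sigma\in\K_J$, and the differential removes a vertex of $\sigma\setminus S$. It is therefore the shifted augmented chain complex of the link. If $\K$ is flag, its exterior face ring is Koszul \cite{Fr}. This says that $H(T_\K)$ lies in degree $0$, so the spectral sequence collapses.
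\end{proof}

For $q\geq1$, let $HH_{p,q}(\K_J)$ be the $p$-th homology group of the complex whose $p$-th term is
\[\bigoplus_{I\subseteq J,\ |J\setminus I|=p}\H_q(\K_I),\]
and whose differential is the alternating sum of the maps induced by inclusions. Up to regrading, this is the \emph{double homology} of the moment-angle complex of $\K_J$ \cite{LPSS}. Recall that $\K$ is Golod over $\k$ if and only if $H_*(\Omega\ZK)$ is a free algebra \cite[Theorem 1]{LP}. Every $1$-neighbourly complex of dimension at most $2$ is Golod \cite[Theorem 10.9]{IK}.

\begin{prp}\label{prp:golod}
Suppose that $J\in\Kf$ and that $\K_J$ is Golod over $\k$. Then $\T_{*,0}(J,J)$ is $\k$ in homological degree $|J|$, and $\T_{n,q}(J,J)\cong HH_{n-1,q}(\K_J)$ for $q\geq1$.
\end{prp}
\begin{proof}
We may assume that $J=[m]$. By \eqref{eq:cone} for $\ZK$, $\T_n(I,\varnothing)=0$ for all $n\geq2$ and all $I$. Hence \eqref{eq:EM} for $W=J$ collapses in squarefree multidegrees. It identifies the part of $\Tor_1^{U(\g)}(\k[z_J],\k)$ of multidegree $I\neq\varnothing$ and internal degree $q$ with $\H_q(\K_I)$. From the basis above, multiplication by $z_j$, $j\notin I$, is induced by $\K_I\subseteq\K_{I\cup j}$. Now consider the change of rings spectral sequence
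\[\Tor_p^{\k[z_J]}\big(\k,\Tor_n^{U(\g)}(\k[z_J],\k)\big)\Longrightarrow\Tor_{p+n}^{U(\g)}(\k,\k)\]
in multidegree $J$, and compute its left side with the Koszul complex. The row $n=0$ is $\k$ at $p=|J|$, in internal degree $0$. The row $n=1$ is $HH_{p,q}(\K_J)$, and it lies in internal degrees $q\geq1$ since the $\K_I$ are connected. There are no other rows, and the differentials preserve $q$, so they vanish.
\end{proof}

\subsection*{Davis--Januszkiewicz spaces}

Here $\Lambda_j$ is an exterior algebra on a primitive class $\lambda_j$ of degree $1$. For $g\in\g_J$ put $\widehat g=g(\bigotimes_{j\in J}\lambda_j)$. Relation \eqref{R2} says that $\widehat u_i^{\,2}=0$ and, by \eqref{eq:counit}, that
\[[\widehat u_i,\widehat g]=\sum\pm\widehat{g'}\,\widehat{g''}\qquad(i\in J,\ |J|\geq2),\]
where the sum is over the part of $\delta_ig$ in $\g^+\otimes\g^+$.

\begin{crl}\label{crl:primitive}
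Let $\k$ be a commutative ring such that $H_*(\Omega\djk;\k)$ is a free $\k$-module. Then this Hopf algebra is generated by finitely many primitive elements $\widehat g$, subject to \eqref{R1} and the relations above.
\end{crl}
\begin{proof}
Each complex $\oA_j$ is homotopy equivalent to $\k$ in degree $1$. By Propositions \ref{prp:psi} and \ref{prp:pbw}, a shift of $\g_J$ is a direct summand of $H_*(\Omega\djk;\k)$ whenever $|J|\geq2$. So $\g$ is projective. It is finitely generated, being a direct summand of $\G$. Now apply Theorems \ref{thm:presentation} and \ref{thm:coproduct}.
\end{proof}

A graded algebra over a field is a \emph{K2 algebra} if its Yoneda algebra is generated by $\Ext^1$ and $\Ext^2$. Sufficient conditions for $\k[\K]$ to be K2 were given in \cite{CS} and \cite[Theorem 5.4]{SV26}. The second part of the next result is a converse to the latter theorem.

\begin{crl}\label{crl:k2}
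The ring $\k[\K]$ is a K2 algebra if and only if $\T_{1,q}(J,J)=0$ whenever $q<|J|-2$. Suppose that $\K_J$ is Golod for all $J\in\Kf$, for instance that $\dim\K\leq2$. Then $\k[\K]$ is a K2 algebra if and only if $\H_*(\K_J)$ is spanned by the classes of missing faces for every nonempty $J\in\Kf$.
\end{crl}
\begin{proof}
Take $\A_j=\Lambda_j$ in Theorem \ref{thm:presentation}. Then $(B_*\A)^\K$ is the dual of $\k[\K]$, so $H(\Phi_\K(\A))$ is the Yoneda algebra, with the $\Ext$-degree given by word length. An element $g\in\g_J$ of degree $q$ is represented by words of length $|J|-q$, so $\widehat g\in\Ext^{|J|-q}$. The first claim follows from Theorem \ref{thm:minimal}.

In the Golod case, Lemma \ref{lmm:clique} and Proposition \ref{prp:golod} identify the minimal generators other than the $\widehat u_j$ with bases of the cokernels of
\[\bigoplus_{j\in J}\H_q(\K_{J\setminus j})\to\H_q(\K_J),\qquad J\in\Kf,\quad q\geq1.\]
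If $J$ is a missing face, the only cokernel has $q=|J|-2$. Otherwise $\H_q(\K_J)=0$ for $q\geq|J|-2$. So $\k[\K]$ is K2 exactly when the cokernels vanish for all $J\in\Kf$ that are not missing faces. By induction on $|J|$, this is the stated condition.
\end{proof}

We end with a $1$-neighbourly complex whose loop homology is not generated by vertices and missing faces.

\begin{exm}
Let $\K$ be the complex on $[5]$ with missing faces $\{1,2,3\}$ and $\{1,4,5\}$. Since $\K\setminus1$ is a simplex, $\g_J=0$ when $1\notin J$ and $|J|\geq2$. For $i=1$, the dg coalgebra $\cN$ maps quasi-isomorphically to $\k[z_2,\dots,z_5]\otimes C_{\lk1}$. The link is the join of two pairs of points, so this is a tensor product of two dg coalgebras. The squarefree homology of each has a basis consisting of $1$ and one class of degree $1$. Hence $\g^+$ has a basis $w\in\g_{\{1,2,3\}}$, $w'\in\g_{\{1,4,5\}}$, $y\in\g_{[5]}$, of degrees $1,1,2$. All brackets vanish, and
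\[\delta_1y=u_1\otimes y+y\otimes u_1\pm(w\otimes w'-w'\otimes w).\]
For reasons of multidegree, no other doubling map has a term in $\g^+\otimes\g^+$. Thus $H_*(\Omega\djk)$ is generated by $\widehat u_1,\dots,\widehat u_5$, $\widehat w$, $\widehat w'$ and a class $\widehat y\in\Ext^3$, with the relations
\[\widehat u_i^{\,2}=[\widehat u_i,\widehat u_j]=[\widehat u_i,\widehat w]=[\widehat u_i,\widehat w']=0,\qquad[\widehat u_i,\widehat y]=0\ \ (i\neq1),\qquad[\widehat u_1,\widehat y]=\pm[\widehat w,\widehat w'].\]
\end{exm}

\end{document}
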